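\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}

\title{Minimality and spectral inequalities for one-phase cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $O(n-k)\times O(k)$-invariant one-phase cone $U_{n,k}$ minimizes the Alt--Caffarelli functional for all $n\ge7$ and all $k$, with the possible exception of $U_{7,5}$ and $U_{8,6}$. We also show that its first eigenvalue lies in $(1-n,2-n)$ and increases strictly with $k$. As a consequence, $U_{n,n-2}$ has the largest first eigenvalue among all non-flat isoparametric cones. This confirms a conjecture of Firester, Tsiamis and Wang within that class.
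\end{abstract}

\maketitle

\section{Introduction}

We strengthen the stability theorem for one-phase cones with bi-orthogonal symmetry to a minimality theorem, and we order these cones by their first eigenvalue. The \emph{Alt--Caffarelli functional} \cite{AC} of a function $u\ge0$ on a domain $D\subset\bR^n$ is
\[
\cJ(u,D)=\int_D|\nabla u|^2+\chi_{\{u>0\}},
\]
and its critical points satisfy
\begin{equation}\label{eq:op}
\Delta u=0\quad\text{in }\{u>0\},\qquad|\nabla u|=1\quad\text{on }\partial\{u>0\}.
\end{equation}
Singularities of minimizers are modeled on one-homogeneous minimizers, or minimizing \emph{cones} \cite{Weiss}. These are flat for $n\le4$ \cite{CJK,JS} and, by a recent preprint \cite{OAI}, for $n=5,6$. De~Silva and Jerison \cite{DSJ} found a singular one in $\bR^7$.

Their cone is the case $k=1$ of the following family. For $1\le k\le n-2$ and $(x,y)\in\bR^{n-k}\times\bR^k$, let $\rho^2=|x|^2+|y|^2$ and
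\[
U_{n,k}=c_{n,k}\,\rho\;{}_2F_1\Bigl(\frac{n-1}2,-\frac12;\frac k2;\frac{|y|^2}{\rho^2}\Bigr)_+,
\]
where $c_{n,k}>0$ is fixed by \eqref{eq:op}. These cones are unstable for $n\le6$ \cite{CJK,Hong}. Firester, Tsiamis and Wang \cite[Theorem 1.1]{FTW1} showed that they are strictly stable for $n\ge7$. Our main result is the following.

\begin{theorem}\label{thm:min}
Let $n\ge7$, $1\le k\le n-2$ and $(n,k)\notin\{(7,5),(8,6)\}$. Then $U_{n,k}$ is a global minimizer of $\cJ$.
\end{theorem}

The closest earlier result is \cite[Theorems 1.3 and 1.4]{FTW2}. It gives minimality from below for all $n\ge7$. It also gives full minimality, verified there for $n\le100$, apart from the twenty pairs
\[
(n,n-4),\ \ 7\le n\le8;\qquad(n,n-3),\ \ 7\le n\le11;\qquad(n,n-2),\ \ 7\le n\le19.
\]
Theorem~\ref{thm:min} has no upper restriction on $n$ and settles eighteen of these pairs. In particular, $U_{7,3}$ and $U_{7,4}$ are new minimizing cones in the critical dimension. We do not decide whether $U_{7,5}$ and $U_{8,6}$ minimize. The proof needs no computer. From \cite{FTW2} it uses only minimality from below in dimension $7$.

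Our second result concerns the first eigenvalue $\lambda_1(n,k)$ of the linearized problem on the link of $U_{n,k}$, defined in Section~\ref{sec:stab}.

\begin{theorem}\label{thm:spec}
For every $n\ge4$,
\[
1-n<\lambda_1(n,1)<\lambda_1(n,2)<\dots<\lambda_1(n,n-2)<2-n.
\]
\end{theorem}

The stability threshold is $-(n-2)^2/4$. Hence the outer inequalities recover both the instability for $n\le6$ and the strict stability for $n\ge7$, without numerics. The bound obtained in \cite{FTW1} was $\lambda_1(n,k)>8-2n$ for $n\ge7$, and the monotonicity in $k$ was observed there numerically.

\subsection{Generic regularity}
For $n\ge7$, the slowly decaying positive Jacobi field on $U_{n,k}$ has degree $\gamma_+=-\frac{n-2}2+\sqrt{(\frac{n-2}2)^2+\lambda_1}$. Theorem~\ref{thm:spec} gives
\begin{equation}\label{eq:gamma}
-1-\frac2{n-5}<\gamma_+(n,k)<-1-\frac1{n-4}.
\end{equation}
The generic regularity theory of Fern\'andez-Real and Yu \cite{FY} depends on the supremum of $\lambda_1$ over all singular minimizing cones in $\bR^n$. It is conjectured in \cite{FTW1} that $U_{n,n-2}$ attains this supremum. By Theorem~\ref{thm:min}, this cone is an admissible competitor for every $n\ge9$. We prove its extremality among all isoparametric cones, minimizing or not. This class was classified in \cite{FTZ}. It contains every cone of cohomogeneity one, including the minimizing Cartan cone of Carducci and Velichkov \cite{CV}.

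\begin{theorem}\label{thm:iso}
Let $n\ge4$, and let $U$ be a non-flat homogeneous solution of \eqref{eq:op} with smooth link whose restriction to $\bS^{n-1}$ is constant on the leaves of an isoparametric foliation. Then $\lambda_1(U)\le\lambda_1(n,n-2)$, with equality only if $U$ is congruent to $U_{n,n-2}$.
\end{theorem}

The conjecture remains open for general minimizing cones.

\subsection{Relation to other methods}
The works \cite{DSJ,FTW2} build a supersolution above the cone by gluing. We instead use Hardy's inequality in the positive phase and a calibration in the zero phase. This reduces minimality from above to a first-order differential inequality, modeled on Lawlor's criterion \cite{Lawlor} and on sub-calibrations of minimal cones \cite{DPP}. Our comparison from below is an integral form of the subsolution used in \cite{DSJ,FTW2}. The bound $\lambda_1>1-n$ comes from multiplying the first eigenfunction by coordinate functions, as in \cite{PPW,CC}. The monotonicity in $k$ rests on a sign-change argument of the kind used in total positivity \cite{Karlin}.

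\section{Preliminaries}

\subsection{Stability and minimality of solutions}\label{sec:stab}
Let $U$ be a cone with smooth link. Write $\Omega=\{U>0\}$, $\Gamma=\partial\Omega$ and $\Omega_S=\Omega\cap\bS^{n-1}$. Let $H=-U_{\nu\nu}$ be the mean curvature of $\Gamma$ at $\rho=1$, where $\nu$ is the outer normal of $\Omega$. Set
\[
\cQ(\psi)=\int_{\Omega_S}|\nabla\psi|^2-\int_{\partial\Omega_S}H\psi^2,\qquad\lambda_1(U)=\inf_\psi\frac{\cQ(\psi)}{\int_{\Omega_S}\psi^2}.
\]
The cone is stable exactly when $\lambda_1\ge-(n-2)^2/4$ \cite{CJK,JS}. If $-\Delta\xi=\lambda\xi$ in $\Omega_S$ and $\partial_\nu\xi=H\xi$ on $\partial\Omega_S$, then integration by parts gives
\begin{equation}\label{eq:gs}
\cQ(\xi\zeta)=\int_{\Omega_S}\xi^2\bigl(|\nabla\zeta|^2+\lambda\zeta^2\bigr).
\end{equation}
Each derivative $\partial_iU$ is such a function $\xi$, with $\lambda=0$.

A \emph{competitor} is a function $u\ge0$ such that $u-U\in H^1(\bR^n)$ has compact support. The difference $\cJ(u)-\cJ(U)$ is computed in any ball containing this support. We say that $U$ \emph{minimizes from above} (respectively \emph{from below}) if the difference is non-negative for all competitors $u\ge U$ (respectively $u\le U$). Since $\cJ(u)+\cJ(U)=\cJ(\max\{u,U\})+\cJ(\min\{u,U\})$, these two properties together imply global minimality.

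\subsection{$O(n-k)\times O(k)$-invariant cones}
Let $n\ge4$, write $|y|=\rho\sin\theta$, and put
\[
m=n-2,\quad m_1=k-1,\quad m_2=m-m_1,\quad w=\sin^{m_1}\theta\cos^{m_2}\theta,\quad h=\frac{w'}w=m_1\cot\theta-m_2\tan\theta .
\]
In statements about ordinary differential equations we allow any real $m_1\in[0,m-1]$. Let $\phi_\mu$ be the even solution of
\[
\phi''+h\phi'=\mu\phi,\qquad\phi(0)=1.
\]
If $\mu=-\alpha(\alpha+m)$, then $\phi_\mu={}_2F_1(-\frac\alpha2,\frac{\alpha+m}2;\frac k2;\sin^2\theta)$ and $\rho^\alpha\phi_\mu$ is harmonic.

Put $\mu_f=-(m+1)$ and $f=\phi_{\mu_f}$. This function has a first zero $\theta_0<\pi/2$: otherwise $wf'$ would be negative and decreasing, while $1/w$ is not integrable at $\pi/2$. For $U=U_{n,k}$ we have
\[
\Omega=\{\theta<\theta_0\},\qquad U=c_{n,k}\,\rho f\ \text{ in }\Omega,\qquad H=-h(\theta_0).
\]

Let $\chi_\mu=w^{-1}\int_0^\theta w\phi_\mu$, so that $\phi_\mu'=\mu\chi_\mu$. Both $\phi_\mu$ and $\chi_\mu$ are positive on $(0,\theta_0)$ for $\mu\ge\mu_f$, and on $(0,\pi/2)$ for $\mu>0$. There we define
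\[
L_\mu=\frac{\phi_\mu'}{\phi_\mu},\qquad K_\mu=\frac{\phi_\mu}{\chi_\mu},\qquad M=\partial_\mu L_\mu,\qquad N=\partial_\mu K_\mu .
\]
Dropping the index $\mu$, we have
\begin{equation}\label{eq:ric}
LK=\mu,\qquad L'=\mu-hL-L^2,\qquad K'=\mu+hK-K^2 .
\end{equation}
A positive eigenfunction is the first one. So if $\mu_1>0$ solves $L_{\mu_1}(\theta_0)=H$, then $\lambda_1(n,k)=-\mu_1$.

\begin{lemma}\label{lem:weyl}
At each fixed $\theta$, both $L_\mu$ and $K_\mu$ are strictly increasing and concave in $\mu$. For $\mu>0$ we also have $L'>0$ and $N\le1/(L+K)$.
\end{lemma}
\begin{proof}
The function $\xi=w\chi$ solves $(\xi'/w)'=\mu\xi/w$, and $K=\xi'/\xi$. Hence
\[
wL=\min_{\psi(\theta)=1}\int_0^\theta(\psi'^2+\mu\psi^2)\,w,\qquad\frac Kw=\min_{\psi(0)=0,\ \psi(\theta)=1}\int_0^\theta\frac{\psi'^2+\mu\psi^2}w .
\]
This gives concavity, together with the formulas $M=\int_0^\theta w\phi^2/(w\phi^2)$ and $N=\int_0^\theta w\chi^2/(w\chi^2)$.

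For $\mu>0$ we have $(w\phi^2L')'=-h'w\phi^2L>0$ and $L'(0)>0$, so $L'>0$. Thus $\chi/\phi$ is increasing, and so $N\le M$. Differentiating $LK=\mu$ in $\mu$ gives $1=MK+NL\ge N(K+L)$.
\end{proof}

\subsection{Hypergeometric functions}
The following contiguous relation expresses the free boundary condition through the harmonic function of degree $-1$.

\begin{lemma}\label{lem:id}
For $\phi=\phi_{m-1}$, we have $m\phi'+(m-1)h\phi=(m-1)m_1f/(\sin\theta\cos\theta)$. Consequently $H>0$, and
\begin{equation}\label{eq:id}
mL_{m-1}+(m-1)h\ge0\ \text{ on }(0,\theta_0],\qquad L_{m-1}(\theta_0)=\frac{m-1}m\,H .
\end{equation}
\end{lemma}
\begin{proof}
With $s=\sin^2\theta$, the claim reads $2ms(1-s)\phi_s+(m-1)(m_1-ms)\phi=(m-1)m_1f$. The Taylor coefficients $a_j$ of $\phi$ and $b_j$ of $f$ satisfy
\[
a_j=\frac{(2j-1)(2j+m-3)}{2j(2j+m_1-1)}\,a_{j-1},\qquad b_j=-\frac{2j+m-1}{(m-1)(2j-1)}\,a_j .
\]
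The constant terms agree. For $j\ge1$, the coefficient of $s^j$ on the left is
\[
\bigl(2mj+(m-1)m_1\bigr)a_j-m(2j+m-3)a_{j-1}=-m_1\frac{2j+m-1}{2j-1}\,a_j=(m-1)m_1b_j.\qedhere
\]
\end{proof}

Two cases are explicit. For $k=n-3$ we have $f=(1-\frac m{m-1}\sin^2\theta)/\cos\theta$. For $k=1$, consider $f/\cos\theta$ as a function of $s=\tan\theta$. It has value $1$ and derivative $0$ at $s=0$, and second derivative $-m(1+s^2)^{m/2-1}\le-m$. So $m\tan^2\theta_0\le2$ in this case. Therefore
\begin{equation}\label{eq:explicit}
\tan\theta_0=\sqrt{m-1},\quad H=\frac m{\sqrt{m-1}}\quad\text{for }k=n-3;\qquad\quad H\le\sqrt{2m}\quad\text{for }k=1.
\end{equation}

\section{Analysis of the linearized problem}

\subsection{Estimates on the first eigenvalue}

\begin{proposition}\label{prop:window}
For $1\le k\le n-2$ we have $m<\mu_1<m+1$.
\end{proposition}
\begin{proof}
By \eqref{eq:id} and Lemma~\ref{lem:weyl}, $\mu_1>m-1$. Hence $\mu_1/H=K_{\mu_1}(\theta_0)>K_{m-1}(\theta_0)=m/H$.

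For the upper bound, note that $\partial_{|x|}U$ and $\partial_{|y|}U$ are positive multiples of $f\cos\theta-f'\sin\theta$ and $f\sin\theta+f'\cos\theta$. The first expression is positive on $[0,\theta_0]$. The second satisfies
\[
\bigl(w(f\sin\theta+f'\cos\theta)\bigr)'=-m_2wf/\cos\theta,
\]
so its quotient by $\sin\theta$ is negative on $[0,\theta_0]$. Thus, for each Euclidean coordinate $z_i$, the function $\partial_iU/z_i$ is smooth and nowhere zero on $\overline{\Omega_S}$.

Let $\phi=\phi_{\mu_1}$. Formula \eqref{eq:gs} with $\xi=\partial_iU$ shows that $\cQ(z_i\phi)\ge0$. The same formula with $\xi=\phi$ gives
\[
0\le\sum_i\cQ(z_i\phi)=(n-1-\mu_1)\int_{\Omega_S}\phi^2 .
\]
If $\mu_1=n-1$, then each $z_i\phi$ is a multiple of $\partial_iU$. This gives $0=\Delta_{\bS^{n-1}}(z_i\phi)=2\nabla z_i\cdot\nabla\phi$ for all $i$, which is impossible because $\phi$ is not constant.
\end{proof}

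\begin{corollary}\label{cor:A}
We have $L_{m+1}+h\ge0$ on $(0,\theta_0]$. If $m\ge5$, then
\begin{equation}\label{eq:A}
L_{m^2/4}(\theta_0)\ge\frac{2m^2}{(m+2)^2}\,L_{m+1}(\theta_0)>\frac{2m^2}{(m+2)^2}\,H .
\end{equation}
\end{corollary}
\begin{proof}
For every $\mu$,
\begin{equation}\label{eq:robin}
(\phi_\mu'+h\phi_\mu)'=(\mu+h')\phi_\mu .
\end{equation}
Take $\mu=m+1$. By Proposition~\ref{prop:window}, $\phi_\mu'+h\phi_\mu>0$ at $\theta_0$. If $m_1\ge1$, then $-h'\ge(\sqrt{m_1}+\sqrt{m_2})^2\ge m+2$, so $\phi_\mu'+h\phi_\mu$ is decreasing. If $m_1=0$, it vanishes at $0$ and first increases, then decreases. The first claim follows in both cases.

At $\theta_0$ we have $K_{m-1}=m/H\ge\frac m{m+1}K_{m+1}$. Concavity in $\mu$ then gives
\[
K_{m^2/4}\le K_{m+1}\Bigl(1+\frac{m^2/4-m-1}{2(m+1)}\Bigr)=\frac{(m+2)^2}{8L_{m+1}},
\]
which is \eqref{eq:A}.
\end{proof}

\subsection{Monotonicity in $k$}
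Fix $m$, and let a dot denote the derivative in $m_1\in(0,m-1]$. Set
\[
Y_\mu=\phi_\mu\chi_\mu,\qquad Y_f=Y_{\mu_f},\qquad\delta=\frac1{\sin\theta\cos\theta}+\dot\theta_0\,h',
\]
so that $\dot H=-\delta(\theta_0)$. We differentiate the equation for $\phi=\phi_\mu$ in $\theta$ and in $m_1$ and form Wronskians. This gives
\[
w(\phi\phi''-\phi'^2)=-\int_0^\theta h'w\phi\phi',\qquad w(\phi\,\partial_{m_1}\phi'-\phi'\,\partial_{m_1}\phi)=-\int_0^\theta\frac{w\phi\phi'}{\sin\theta\cos\theta}.
\]
Evaluating at $\theta_0$, for $\mu=\mu_f$ and for $\mu>0$, we obtain
\begin{equation}\label{eq:var}
\int_0^{\theta_0}\delta\,wY_f=0,\qquad F(\mu):=\frac d{dm_1}\log L_\mu(\theta_0)=-\frac1{(wY_\mu)(\theta_0)}\int_0^{\theta_0}\delta\,wY_\mu .
\end{equation}
By \eqref{eq:id}, $F(m-1)=\dot H/H$. For $\mu>0$ and $0<\theta<\theta_0$, put $P=L_\mu-L_{\mu_f}>0$ and $Q=K_\mu-K_{\mu_f}>0$. Since $(\log Y_\mu)'=L_\mu+K_\mu-h$,
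\begin{equation}\label{eq:ratio}
(Y_\mu/Y_f)'=(P+Q)\,Y_\mu/Y_f>0 .
\end{equation}

\begin{lemma}\label{lem:H}
We have $\dot\theta_0>0$ and $\dot H<0$. On $(0,\theta_0)$ the function $\delta$ changes sign exactly once, from negative to positive.
\end{lemma}
\begin{proof}
Since $h'<0$, the first identity in \eqref{eq:var} gives $\dot\theta_0>0$. Observe that
\[
|h'|\sin\theta\cos\theta=\sqrt{h^2+4m_1m_2},
\]
and that $h$ decreases from $+\infty$ to $-H$ on $(0,\theta_0]$.

Write $\delta=\delta_*+\kappa|h'|$, with the constant $\kappa$ chosen so that $\delta_*(\theta_0)=0$. Then $\delta_*<0$ where $h>H$, and $\delta_*>0$ where $|h|<H$.

Suppose that $\kappa\le0$. Then $\int\delta_*wY_f\ge0$ by \eqref{eq:var}. By \eqref{eq:ratio} and the sign pattern of $\delta_*$, it follows that $\int\delta_*wY_{m-1}>0$. On the other hand, $F(m-1)=-\kappa|h'(\theta_0)|/H$, and the first Wronskian identity gives $\int_0^\theta|h'|wY_\mu=wY_\mu L_\mu'/L_\mu$. Hence
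\[
\int_0^{\theta_0}\delta_*wY_{m-1}=\kappa\,wY_{m-1}\Bigl(\frac{|h'|}H-\frac{L_{m-1}'}{L_{m-1}}\Bigr)\Big|_{\theta_0}.
\]
By \eqref{eq:id}, $mL_{m-1}'\le(m-1)|h'|$ at $\theta_0$, so the bracket is non-negative. This is a contradiction.

Thus $\delta(\theta_0)>0$, which means $\dot H<0$. It follows that $\delta$ is positive exactly where $|h|$ is less than some constant larger than $H$. This gives the sign pattern.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $0<\theta<\theta_0$, the quantity $(Y_\mu/Y_f)'(\theta)/Y_\mu(\theta_0)$ is strictly decreasing in $\mu\ge m-1$.
\end{lemma}
\begin{proof}
By \eqref{eq:ratio}, its logarithmic derivative in $\mu$ is
\[
Z(\theta)=\frac{M+N}{P+Q}-\int_\theta^{\theta_0}(M+N).
\]
As $\theta\to\theta_0$ we have $P\to\infty$, so $Z\to0$. It therefore suffices to show that $Z'>0$.

Put $d=\mu-\mu_f$ and $\ell=L'/L=K-L-h$. From \eqref{eq:ric},
\begin{align*}
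M'&=1-(h+2L)M,&P'&=d-(h+2L)P+P^2,\\
N'&=1-(2K-h)N,&Q'&=d-(2K-h)Q+Q^2 .
\end{align*}
Substitution gives
\[
\tfrac12(P+Q)^2Z'=(1-\ell N)(P-dM)+(1+\ell M)(Q-dN)+(M+N)PQ .
\]
By the concavity in Lemma~\ref{lem:weyl}, $P\ge dM$ and $Q\ge dN$. By \eqref{eq:id}, $-h\le2L_{m-1}\le2L$, so $0<\ell\le K+L$. Lemma~\ref{lem:weyl} then gives $\ell N\le1$. Hence $Z'>0$.
\end{proof}

\begin{proposition}\label{prop:mono}
For $\mu>m-1$, the ratio $L_\mu(\theta_0)/H$ is strictly increasing in $m_1\in[0,m-1]$.
\end{proposition}
\begin{proof}
Let $m_1>0$ and $G(\theta)=-\int_0^\theta\delta wY_f$. By \eqref{eq:var} and Lemma~\ref{lem:H}, $G>0$ on $(0,\theta_0)$. Moreover, $G$ vanishes to second order at $\theta_0$, where $Y_f$ has a simple zero. Integration by parts gives
\[
F(\mu)=-\frac1{w(\theta_0)}\int_0^{\theta_0}G\,\frac{(Y_\mu/Y_f)'}{Y_\mu(\theta_0)} .
\]
Lemma~\ref{lem:kernel} now shows that $F(\mu)>F(m-1)=\dot H/H$. The endpoint $m_1=0$ follows by continuity.
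\end{proof}

\section{Admissible profiles}

Throughout this section $n\ge7$ and $U=U_{n,k}$.

\subsection{Comparison from below and from above}

\begin{proposition}\label{prop:below}
If $n\ge8$, then $U$ minimizes from below.
\end{proposition}
\begin{proof}
Let $a=\frac n2+\sqrt{m^2/4-m-1}$ and $L=L_{m+1}$. The function $\Phi=\rho^{1-a}\phi_{m+1}$ is positive and harmonic on $\overline\Omega\setminus\{0\}$. Let $u\le U$ be a competitor, and let $\varphi=U-u$. This function vanishes on $\Gamma$ and is $O(\rho)$. Therefore
\[
\cJ(u)-\cJ(U)=\int_\Omega\Phi^2|\nabla(\varphi/\Phi)|^2-|\Omega\cap\{u=0\}|\ge\int_{\Omega\cap\{u=0\}}(c_{n,k}^2E-1),
\]
where $E=a^2f^2+r^2$ and $r=Lf-f'$. Since $c_{n,k}^2E(\theta_0)=1$, it suffices to show that $E'\le0$.

We have $r'=2(m+1)f-(h+L)r$. The inequality $K_{\mu_f}\le K_{m+1}$ says that $-f'\ge Lf$, so $r\ge2Lf$. Using Corollary~\ref{cor:A}, we find
\[
\tfrac12E'=a^2f(Lf-r)+2(m+1)fr-(h+L)r^2\le\bigl(2(m+1)-\tfrac12a^2\bigr)fr .
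\]
For $n\ge8$ we have $a\ge\frac n2+\sqrt2$, and hence $a^2\ge4(m+1)$.
\end{proof}

From now on, $L=L_{m^2/4}$.

\begin{proposition}\label{prop:above}
Let $\theta_1\in[\theta_0,\frac\pi2)$ be such that $L+h\ge0$ on $[\theta_0,\theta_1]$, and let $C\ge\tan\theta_1$. Put
\[
A=L(\theta_1),\qquad H_1=-h(\theta_1),\qquad B=\frac{mC-H_1}{1+C^2}.
\]
Suppose that a $C^1$ function $p:[0,1]\to[0,1]$ with $p(0)=0$ and $p(1)=1$ satisfies
\begin{equation}\label{eq:crit}
\Bigl(C+\frac{t^2}C\Bigr)p'+\bigl(H_1+B(1-t^2)\bigr)\frac pt\le(m+1)\sqrt{1-p^2}+A\qquad\text{on }(0,1].
\end{equation}
Then $U$ minimizes from above.
\end{proposition}
We call such a function $p$ an \emph{admissible profile}. Note that $B=m_1/C$ when $C=\tan\theta_1$.

\begin{proof}
Let $u=U+\varphi$ be a competitor with $\varphi\ge0$, and put $\psi=\varphi/\rho$. Integration by parts gives
\[
\cJ(u)-\cJ(U)=\int|\nabla\varphi|^2-2\int_\Gamma\varphi+|\{\varphi>0\}\setminus\Omega| .
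\]
We split this quantity along $\Gamma_1=\{\theta=\theta_1\}$.

\smallskip\noindent\textbf{The region $\theta<\theta_1$.}
Hardy's inequality on each ray gives $\int|\nabla\varphi|^2\ge\int\psi_\theta^2+\frac{m^2}4\psi^2$ over this region. By \eqref{eq:ric},
\begin{align*}
\psi_\theta^2+\tfrac{m^2}4\psi^2&=w^{-1}(wL\psi^2)_\theta+(\psi_\theta-L\psi)^2,\\
\psi_\theta^2+\tfrac{m^2}4\psi^2+1&=w^{-1}\bigl(w(L\psi^2-2\psi)\bigr)_\theta+2(L+h)\psi+(\psi_\theta+1-L\psi)^2 .
\end{align*}
Use the first identity for $\theta<\theta_0$, and the second where $\theta_0<\theta<\theta_1$ and $\psi>0$. Discard the non-negative terms and integrate. The terms on $\Gamma$ cancel, and the contribution of this region, including $-2\int_\Gamma\varphi$, is at least
\begin{equation}\label{eq:inner}
\int_{\Gamma_1}\bigl(A\varphi^2/\rho-2\varphi\bigr).
\end{equation}

\smallskip\noindent\textbf{The region $\theta>\theta_1$.}
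Put $\tau=\theta-\theta_1$, $\theta_*=\arctan C$ and $t=C\cot(\theta_*+\tau)$, so that $-t_\tau=C+t^2/C$. We regard $p$ as a function of $\tau$, extended by zero for $\tau\ge\frac\pi2-\theta_*$.

Consider $\eta=-h(\theta_1+\tau)>0$ and $\eta_*=(H_1+B(1-t^2))/t$. Both equal $H_1$ at $\tau=0$, and they solve
\[
\eta_\tau=2m+\eta\,(\tan-\cot)(\theta_1+\tau),\qquad(\eta_*)_\tau=2m+\eta_*(\tan-\cot)(\theta_*+\tau).
\]
Since $\theta_*\ge\theta_1$, we have $\eta\le\eta_*$. Let $e_\rho,e_\theta$ be the unit coordinate fields, and let $X=\sqrt{1-p^2}\,e_\rho+p\,e_\theta$. Then \eqref{eq:crit} implies
\[
\rho\operatorname{div}X=(n-1)\sqrt{1-p^2}+p_\tau-\eta p\ge-A .
\]

Define $\Theta(\psi)=\int_0^\psi(1-As)_+\,ds$ and $\Psi=\rho\,\Theta(\psi)$. Then $\Theta'^2=1-2A\Theta$ and $\Theta\ge\psi\Theta'$. Since $\nabla\Psi=\Theta'\nabla\varphi+(\Theta-\psi\Theta')e_\rho$ and $X\cdot e_\rho\ge0$, we have almost everywhere
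\[
-2X\cdot\nabla\Psi\le2\Theta'|\nabla\varphi|\le|\nabla\varphi|^2+\chi_{\{\varphi>0\}}-2A\Theta .
\]
We now apply the divergence theorem. The set $\{x=0\}$ contributes nothing, because it has codimension at least two and $X$ is bounded. We obtain
\[
\int_{\{\theta>\theta_1\}}|\nabla\varphi|^2+\chi_{\{\varphi>0\}}\ge2\int_{\Gamma_1}\Psi+2\int_{\{\theta>\theta_1\}}\Theta\,(A+\rho\operatorname{div}X)\ge\int_{\Gamma_1}\bigl(2\varphi-A\varphi^2/\rho\bigr).
\]
Adding \eqref{eq:inner} completes the proof.
\end{proof}

\subsection{Small and intermediate $k$}
We write $v=1-t^2$.

\begin{lemma}\label{lem:cubic}
If $k\le n-3$ and $(n,k)\ne(7,4)$, then $U$ minimizes from above.
\end{lemma}
\begin{proof}
Take $\theta_1=\theta_0$, and put $\ve=A-H$, which is positive by \eqref{eq:A}. Let $p=t(1+v/2)$. Then $p'=3v/2$ and $1-p^2=v^2(3+v)/4$. So \eqref{eq:crit} becomes $vD(v)\le2\ve$, where
\[
D(v)=3C+3(1-v)/C+H+B(2+v)-(m+1)\sqrt{3+v}.
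\]
The function $D$ is convex. If $D(0)\le D_0$ and $D(1)\le D_1<D_0$, then $vD\le D_0v-(D_0-D_1)v^2$. It is therefore enough to have
\begin{equation}\label{eq:disc}
D_0^2\le8\ve(D_0-D_1).
\end{equation}
By Lemma~\ref{lem:H} and \eqref{eq:explicit},
\[
\tan\theta_0\le\sqrt{m-1},\qquad m/\sqrt{m-1}\le H\le\sqrt{2m}.
\]
We claim that the following values are valid. Each row satisfies \eqref{eq:disc}.
\[
\begin{array}{c|l|c|c|c|c}
&\text{range}&C&\ve\ge&D_0&D_1\\\hline
\text{I}&n\ge9&\sqrt{m-1}&0.59&2.29&0.84\\
\text{II}&(n,k)=(8,5)&\sqrt5&0.57&2.19&0.76\\
\text{III}&n=8,\ k\le4&\sqrt3&0.33&1.74&0\\
\text{IV}&n=7,\ k\le2&1.04&0.05&0.74&-2.48\\
\text{V}&(n,k)=(7,3)&\tan\theta_0&0.16&1.46&-0.88
\end{array}
\]
In rows I, III and IV, the bound on $\ve$ follows from \eqref{eq:A} and $H\ge m/\sqrt{m-1}$.

\smallskip\noindent\textbf{Cases I and II.}
Here $B=C-H/m$, so
\[
D(0)=5C+\tfrac3C+\bigl(1-\tfrac2m\bigr)H-\sqrt3(m+1),\qquad D(1)=6C+\bigl(1-\tfrac3m\bigr)H-2(m+1).
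\]
With $H$ replaced by $\sqrt{2m}$, both expressions decrease for $m\ge7$. Their values at $m=7$ give row I.

In row II we have $H=6/\sqrt5$ and $\phi_9=3(\tan\theta-\theta)/\sin^3\theta$. Hence $A=5/(\sqrt5-\arctan\sqrt5)-3/\sqrt5>3.26$.

\smallskip\noindent\textbf{Case III.}
From $3(\tan\theta_0-\cot\theta_0)\le H\le\sqrt{12}$ we get $\tan\theta_0\le\sqrt3$. Moreover $D(0)=H/2$ and $D(1)=\frac{15}2\sqrt3-14+H/4$.

\smallskip\noindent\textbf{Case IV.}
From $4\tan\theta_0-\cot\theta_0\le H\le\sqrt{10}$ we get $\tan\theta_0\le1.04$. Moreover $D(0)\le0.61+0.04H$ and $D(1)\le-1.38-0.44H$, where $H\ge5/2$.

\smallskip\noindent\textbf{Case V.}
Summing the hypergeometric series with $s=\sin^2\theta$ gives
\[
-8f=\frac1{1-s}-\frac{15}2+\frac{15s-3}2\cdot\frac{\operatorname{artanh}\sqrt s}{\sqrt s}.
\]
This exceeds $0.029$ at $s=0.65$, so $C^2<13/7$. Also $C\ge4/3$, because $H=3C-2/C\ge5/2$. In this range
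\[
D(0)=6C+5/C-6\sqrt3,\qquad D(1)=6C+4/C-12
\]
are increasing in $C$. Finally $\phi_6=\cos^{-2}\theta$, so \eqref{eq:A} gives $A\ge\frac{100}{49}C$ and $\ve\ge\frac2C-\frac{47}{49}C$. Evaluating at $C^2=13/7$ gives row V.
\end{proof}

\subsection{Near-endpoint $k$}
The remaining cases need a finer profile. With $\sigma=\sqrt v$ and $c\in\{0.466,\,0.415\}$, let
\[
p=tq,\qquad q=1+cv-\tfrac1{10}v^{3/2}.
\]
Then $p'=q-2t^2q_v\ge1-2c>0$. Writing $e=c-\sigma/10$, we have
\[
1-p^2=\sigma^2\bigl(1-2c+\tfrac\sigma5+\sigma^2(2e-e^2+\sigma^2e^2)\bigr).
\]
For $0\le\sigma\le1$,
\[
2e-e^2+\sigma^2e^2\ge2c-c^2-\tfrac{1-c}5\sigma+\bigl(c^2-\tfrac c5-\tfrac1{100}\bigr)\sigma^2 .
\]
Minimizing this quadratic gives
\begin{equation}\label{eq:beta}
1-p^2\ge\begin{cases}\sigma^2(0.068+0.2\sigma+0.689\sigma^2),&c=0.466,\\\sigma^2(0.17+0.2\sigma+0.614\sigma^2),&c=0.415.\end{cases}
\end{equation}
Each quadratic in $\sigma$ that is asserted to be positive below has negative discriminant.

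\begin{lemma}\label{lem:74}
The cone $U_{7,4}$ minimizes from above.
\end{lemma}
\begin{proof}
Take $\theta_1=\theta_0$ and $C=2$, so that $H=5/2$ and $B=3/2$. Since $\phi_6=2/(\cos\theta(1+\cos\theta))$, we have $L_6(\theta_0)=(3+\sqrt5)/2$. Thus $A>2.67$ by \eqref{eq:A}.

For $c=0.466$, the left side of \eqref{eq:crit} equals
\[
(5+v)q-(5-v)(1-v)q_v=2.67+\sigma(0.75+6.126\sigma-1.4\sigma^2+0.05\sigma^4).
\]
This is at most $2.67+\sigma(1.11+4.74\sigma)$, because $0.36-1.386\sigma+1.35\sigma^2>0$. Now \eqref{eq:crit} follows from \eqref{eq:beta} and
\[
36(0.068+0.2\sigma+0.689\sigma^2)-(1.11+4.74\sigma)^2=1.2159-3.3228\sigma+2.3364\sigma^2>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:top}
For $n\ge9$, the cone $U_{n,n-2}$ minimizes from above.
\end{lemma}
\begin{proof}
Here $m\ge7$, $m_1=m-1$ and $m_2=1$. Choose $\theta_1$ with $\tan\theta_1=C=\frac74\sqrt{m-1}$. By Lemma~\ref{lem:H} and \eqref{eq:explicit},
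\[
H_1=\tfrac{33}{49}C\ge m/\sqrt{m-1}>H,
\]
so $\theta_1>\theta_0$.

We first show that $A\ge0.86\,C$. A quadratic transformation \cite[15.3.17]{AS} gives
\[
\phi_{m^2/4}=\cos^{-m}(\theta/2)\,\mathcal F(\zeta),\qquad\mathcal F={}_2F_1\bigl(\tfrac m4,\tfrac12;\tfrac m4+\tfrac12;\,\cdot\,\bigr),\qquad\zeta=\tan^4(\theta/2).
\]
Hence $L\ge\frac m2\tan\frac\theta2+4\zeta\mathcal F'/\mathcal F$. The ratio $\zeta\mathcal F'/\mathcal F$ is the mean of the index $j$, weighted by the terms of the series. It decreases if we lower $m$, lower $\zeta$, or discard the terms with $j\ge5$.

At $\theta_1$ we have $\tan\frac{\theta_1}2=\sqrt{1+C^{-2}}-C^{-1}\ge0.7935$, so $\zeta\ge0.396$. For $m=7$ and $\zeta=0.396$, the first five terms are
\[
1,\quad0.154,\quad0.03870\ldots,\quad0.01126\ldots,\quad0.00353\ldots,
\]
and their mean index exceeds $0.23$. Thus $A\ge\frac m2\tan\frac{\theta_1}2+0.92$. For $m=7$ this gives $A/C>0.86$. For $m\ge8$ we use $\tan\frac{\theta_1}2\ge1-1/C$ to get
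\[
\frac AC\ge\frac{2(m+1.84)}{7\sqrt{m-1}}-\frac{8m}{49(m-1)}>0.87 .
\]

In particular $L+h>0$ at $\theta_1$. The same holds at $\theta_0$, by \eqref{eq:A}. On $[\theta_0,\theta_1]$ the function $-h'=2m-h(\tan\theta-\cot\theta)$ is increasing. By \eqref{eq:robin}, $\phi_{m^2/4}'+h\phi_{m^2/4}$ therefore attains its minimum on this interval at an endpoint. So $L+h>0$ on $[\theta_0,\theta_1]$.

Now take $c=0.415$. Since $C^{-2}\le0.055$ and $\frac{16}{49}\ge0.325$, the left side of \eqref{eq:crit} divided by $C$ is at most
\begin{align*}
(1+0.055t^2)p'+(1-0.325t^2)q&=(1.73+0.27v)q-(2.11-2.22v+0.11v^2)q_v\\
&=0.85435+\sigma(0.3165+1.90925\sigma-0.506\sigma^2+0.0664\sigma^3-0.0105\sigma^4).
\end{align*}
This is at most $0.86+\sigma(0.54+1.29\sigma)$, because $0.2235-0.62\sigma+0.439\sigma^2>0$. Finally, $(m+1)^2/C^2\ge3.48$ for $m\ge7$, and
\[
3.48(0.17+0.2\sigma+0.614\sigma^2)-(0.54+1.29\sigma)^2=0.3-0.6972\sigma+0.47262\sigma^2>0 .
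\]
Together with \eqref{eq:beta}, this proves \eqref{eq:crit}.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Lemmas~\ref{lem:cubic}, \ref{lem:74} and \ref{lem:top} give minimality from above for every pair in the statement. For $n\ge8$, minimality from below is Proposition~\ref{prop:below}. For $n=7$ we use \cite[Theorem 1.4]{FTW2}, which states that $U_{n,k}$ minimizes from below whenever $n\ge7$ and $1\le k\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
The outer inequalities are Proposition~\ref{prop:window}. The ratio $L_\mu(\theta_0)/H$ is strictly increasing in $\mu$. For $\mu>m-1$ it is also strictly increasing in $k$, by Proposition~\ref{prop:mono}. So the value $\mu_1=-\lambda_1(n,k)$ at which it equals $1$ strictly decreases with $k$.
\end{proof}

To deduce \eqref{eq:gamma}, write $\gamma_+=-1-s$. Then $s(n-4-s)=\mu_1-(n-3)\in(1,2)$. For $n\ge7$ the smaller root satisfies $0<s<1$, and both bounds follow.

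\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let the foliation have $g$ distinct principal curvatures, with multiplicities $m_1,m_2\ge1$. Then $g(m_1+m_2)=2(n-2)$, and $m_1=m_2$ if $g$ is odd. We use the following classification \cite[Theorems 1.1 and 1.4]{FTZ}. If $g=1$, then $U$ is congruent to $U_{n,1}$. If $g\ge2$, then $\Omega_S$ is either a tube around a focal submanifold or a band between two regular leaves. For $g=2$ the tubes give the cones $U_{n,k}$ with $k\ge2$. By Theorem~\ref{thm:spec}, it suffices to prove that $\lambda_1(U)\le-n$ for bands with $g\ge2$ and for tubes with $g\ge3$.

Let $s$ be the distance from a focal submanifold. The leaves have volume density $w=\sin^{m_1}(gs/2)\cos^{m_2}(gs/2)$, and $h=w'/w$ satisfies
\[
-h'\ge\kappa:=\tfrac{g^2}4\bigl(\sqrt{m_1}+\sqrt{m_2}\bigr)^2\ge\tfrac g2(n-2)+\tfrac{g^2}2 .
\]
For functions of $s$, the Robin condition on each boundary leaf reads $\psi'+h\psi=0$.

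On a band, $\psi=1/w$ satisfies this condition, and $\Delta\psi=-h'\psi$. Hence $\lambda_1\le-\kappa\le-n$.

On a tube, write $U=\rho f(s)$. Then $\psi=f'$ satisfies the Robin condition and vanishes on the focal submanifold. Moreover $\Delta\psi=(-h'-n+1)\psi$, so $\lambda_1\le n-1-\kappa$. For $g=3$ we have $\kappa=3(n-2)$ and $n\ge5$. For $g\ge4$ we have $\kappa\ge2n+4$. In both cases $\lambda_1\le-n$.
\end{proof}

\end{document}
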